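# Rigorous and exact results for the thermal percolation of dimers jammed on binary alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dimers deposited irreversibly on the AB bonds of a two-dimensional Ising alloy that has been equilibrated at temperature $T$ and then frozen. Simulations by Loscar, Borzi and Albano indicate that on the square lattice the jammed deposit percolates only above $T^*\simeq1.22\,T_c$, with standard percolation exponents. We prove that thermal transitions of this kind exist, and we solve one exactly. On the triangular lattice, and on the square lattice with diagonal contacts, percolation strictly precedes jamming at every $T>T_c$, and it is impossible below an explicit temperature. On the square lattice with nearest-neighbor contacts we prove that a transition occurs as $J/T$ runs from $-3/2$ to $2/3$. If the atoms of this lattice are grouped into grains of side $\ell\ge3$, we obtain the jamming line in closed form and prove that $T^*=T_c$. The thermal exponent is then $1$ instead of $4/3$, so this transition is not in the class of standard percolation.

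## I. Introduction.

A molecule that binds strongly to a solid stays where it lands. The resulting layer is out of equilibrium and records the structure of the surface beneath it. This matters for alloy catalysts, where a diatomic molecule may need two different atoms in order to stick.

Random sequential adsorption (RSA) is the usual description of such layers [1]. Particles arrive at random, overlaps are rejected, and growth stops at the jamming coverage $\theta_J$. If an infinite cluster appears, it does so at a threshold coverage $\theta_P$. Whether $\theta_P$ is reached before $\theta_J$ depends on the particles and on the substrate.

Loscar, Borzi and Albano [2] used the annealing temperature of an Ising alloy to tune this competition. In their simulations the jamming and percolation lines meet at $T^*=2.80(1)$. They asked whether the meeting point has exponents of its own, and found the standard values $\nu=4/3$ and $D_p=91/48$. Later simulations reported non-standard exponents on substrates with long-range correlated defects [3]. The rigorous results we know of concern homogeneous surfaces, where jammed needles always percolate [4] and enhancement methods have been applied to RSA [5], or the alloy alone, whose spin clusters and domain walls are well understood [6–8]. We know of no proof that the transition of [2] exists in any geometry.

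Here we prove that it exists and bound its position in three geometries (Theorem 1). We then solve the model on a patchwise alloy, keeping the lattice, adsorption rule and connectivity of [2] (Theorem 2). On that substrate the meeting point does have its own exponents.

One limitation should be stated at the outset. For the exact case simulated in [2] (square lattice, single atoms, nearest-neighbor contacts, $J>0$), we prove the non-percolating phase but not the percolating one. We neither derive nor dispute the value $2.80$ or the exponents measured there.

Section II defines the model. Section III treats alloys of single atoms, Section IV gives the exact solution, and Section V concludes.

## II. Model and method.

**Substrate.** Each site $v$ carries a spin $\sigma_v=+1$ (species A) or $-1$ (species B). The spins follow the zero-field nearest-neighbor Ising model with coupling $K=J/T$, and $J=1$ unless stated otherwise. We use the equimolar infinite-volume state $\mu=(\mu^++\mu^-)/2$. The AB bonds have the same law under $\mu$ and $\mu^+$, and their dual edges form the *walls*. We write $x=e^{-2|K|}$.

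The critical temperature is $T_c=2/\ln(1+\sqrt2)$ on the square lattice and $T_c=4/\ln3$ on the triangular lattice. On the square lattice we also consider ordering alloys, $J<0$, obtained by reversing the spins of one sublattice.

We draw the triangular lattice as $\mathbb Z^2$ with the bonds $\pm(1,1)$ added. We write $\Lambda_n(z)=z+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$. The constants $C,c,\gamma>0$ may depend on the substrate but not on $n$.

**Deposition.** A bond that rejects a dimer once rejects it forever, so only first attempts matter. Give each bond $e$ an independent time $u_e$, uniform on $[0,1]$. At time $u_e$ a dimer is placed on $e$ if $e$ is an AB bond and both its ends are vacant.

A *jammed state* is any set of non-overlapping dimers on AB bonds to which no dimer can be added. RSA produces one at $t=1$.

An AB bond whose time precedes those of all bonds touching it always receives a dimer. This has positive probability in every time interval, so the coverage $\theta(t)$ is strictly increasing. Percolation at some $t<1$ therefore implies $\theta_P<\theta_J=\theta(1)$.

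**Clusters.** Covered sites are joined either by nearest-neighbor (NN) contacts or, on the square lattice, also by diagonal contacts. Each choice has a matching kind of *blocking path* of vacant sites [9]:

- triangular lattice: NN paths;
- square lattice with diagonal contacts: NN paths;
- square lattice with NN contacts: $*$-paths, which may take diagonal steps.

If all covered clusters are finite, every box is surrounded by a blocking circuit. Let $q_n(t)$ be the supremum over $z$ of the probability that a blocking path joins $z$ to $\partial\Lambda_n(z)$ at time $t$.

We use two standard facts.

**(L)** Except with probability $Ce^{-n}$, the deposit in $\Lambda_{2n}(z)$ agrees at all times with that of the process restricted to $\Lambda_{3n}(z)$. Indeed, influence travels only along chains of touching bonds with monotone times, and the expected number of such chains of length $m$ from a given site is at most $12^m/m!$.

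**(M)** For $T>T_c$, the magnetization at the center of $\Lambda_n$ with plus boundary condition is at most $Ce^{-cn}$ [10,11]. By monotone coupling, the spins outside $\Lambda_{4n}(z)$ then change the probability of an event in $\Lambda_{3n}(z)$ by at most $Ce^{-cn}$.

## III. Results and discussion.

**Theorem 1.** *The following statements hold almost surely.*

*(a) On the triangular lattice, RSA percolates with $\theta_P<\theta_J$ for every $T>T_c$. No jammed state percolates for $T\le T_c/2$.*

*(b) On the square lattice with diagonal contacts, RSA percolates with $\theta_P<\theta_J$ for every $T>T_c$. No jammed state percolates for $T\le3/2$.*

*(c) On the square lattice with NN contacts, no jammed state percolates for $J/T\ge2/3$. The jammed state of RSA percolates for $J/T\le-3/2$.*

### Jamming

A jammed state has no AB bond with two vacant ends. Hence

$$\text{in a jammed state, every NN cluster of vacant sites consists of a single species.}\tag{1}$$

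We also need two probability bounds. The first is classical.

**Lemma 1.** *For $K>0$ and a finite set $F$ of bonds, the probability that all bonds of $F$ are AB is at most $x^{|F|}$.*

*Proof.* In a finite box with plus boundary condition, give each configuration the weight $x^{\#\mathrm{AB}}$, and let $Z$ be the total weight. Reversing the couplings on $F$ gives a partition function $Z'$. It only changes signs in the high-temperature expansion, so $Z'\le Z$. It also multiplies by $x^{-|F|}$ the weight of every configuration in which all of $F$ is AB. The probability is thus at most $x^{|F|}Z'/Z$. Now let the box grow. ∎

**Lemma 2.** *On the square lattice, let $S$ be a finite set of sites with $k(S)$ AB bonds leading out of it, and let $a=\sqrt{3/5}$. Given the spins, $S$ is vacant at $t=1$ with probability at most $a^{k(S)}$.*

*Proof.* Consider a site $w\notin S$ with $k\ge1$ AB bonds to $S$ and $m\le4-k$ other AB bonds. Let $u_w$ be the earliest time among those $m$ bonds, with $u_w=1$ if $m=0$.

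If $S$ stays vacant, $w$ must be covered before any of its $k$ bonds to $S$ is tried. Integrating over the times of the bonds to $S$ bounds the probability by $E\prod_wf_w$, where $f_w=(1-u_w)^k$.

The $f_w$ belonging to one sublattice are independent. The Cauchy–Schwarz inequality between the two sublattices gives $E\prod_wf_w\le\prod_w(Ef_w^2)^{1/2}$. Finally,
$$Ef_w^2=\frac{m}{m+2k}\le\frac{4-k}{4+k}\le\Big(\frac35\Big)^k.\qquad∎$$

### Percolation

The next lemma converts bounds on vacant paths into percolation of the dimers. Its last part covers the finite samples of fixed composition used in [2].

**Lemma 3.** *(i) If $\sum_nq_n(t)<\infty$, the deposit percolates at time $t$ almost surely.*

*(ii) If $T>T_c$ and $q_n(1)\le Ce^{-cn}$, there is $t<1$ such that $q_n(t)\le Ce^{-cn^\alpha}$, with $\alpha=\ln2/\ln20$.*

*(iii) In case (ii), on a periodic equimolar sample of even side $L$, the deposit at time $t$ spans the sample with probability tending to $1$.*

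*Proof.* (i) A blocking circuit around $\Lambda_m$ contains a site $(r,0)$ with $r>m$ and reaches distance $r$ from it. The probability of such a circuit is at most $\sum_{r>m}q_r(t)$, which tends to $0$.

(ii) Let $p_n(t)$ be the supremum over $z$ of the probability that a blocking path joins $\Lambda_n(z)$ to $\partial\Lambda_{2n}(z)$. Cover each of $\partial\Lambda_{25n}$ and $\partial\Lambda_{35n}$ by at most $N$ boxes $\Lambda_n(z)$ centered on it, with $N$ independent of $n$.

A path from $\Lambda_{20n}$ to $\partial\Lambda_{40n}$ crosses the annulus around one box of each family. The two centers are at least $10n$ apart. By (L) and (M), the quantity $h_n=2N^2p_n(t)$ satisfies, uniformly in $t$,
$$h_{20n}\le\tfrac12h_n^2+Ce^{-cn}.$$

Choose $n_0$ so large that $h_{n_0}<1/4$ at $t=1$, and that $Ce^{-c20^kn_0}\le\frac12\,2^{-2^{k+1}}$ for all $k\ge0$. The deposits in $\Lambda_{2n_0}$ at times $t$ and $1$ agree unless a bond touching this box has $u_e>t$. Hence $h_{n_0}\le1/2$ for some $t<1$.

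Induction gives $h_{20^kn_0}\le2^{-2^k}$. Since $q_n\le p_m$ whenever $2m\le n$, the claim follows.

(iii) First drop the constraint on the composition. If the deposit does not span, some blocking path reaches distance $L/10$ from its starting site. By (ii), (L) and (M), this has probability at most $CL^2e^{-cL^\alpha}$. It remains to show that the total spin $M$ vanishes with probability at least $c/L$.

The Fortuin–Kasteleyn bonds are dominated by independent percolation. So, with probability tending to $1$, at least $cL^2$ sites are isolated. By (M), $\langle M^2\rangle\le CL^2$. Hence, with probability at least $1/2$, there are that many isolated sites and the remaining clusters have total spin at most $C'L$ in absolute value. The isolated spins are fair coins, and they cancel this amount with probability at least $c/L$. ∎

**The disordered square alloy.** Higuchi [6] proved that for $T>T_c$, in zero field, the probability of an NN path of equal spins reaching distance $n$ decays exponentially. With diagonal contacts, the blocking paths are of this kind by (1). Lemma 3 then gives the first half of Theorem 1(b). The argument also shows that *every* jammed state percolates, whatever the deposition protocol.

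**The disordered triangular alloy.** Here (1) is not enough. For $T>T_c$ the plus clusters are finite, but they are critical and have infinite mean size [7]. We show that the dimers remove enough sites to make them subcritical.

We first remove sites independently. Let $\eta_v$ be independent variables, equal to $1$ with probability $\varepsilon$ and to $0$ otherwise. Let $g_n(\varepsilon)$ be the probability that $0$ is joined to $\partial\Lambda_n$ by sites with $\sigma_v=+1$ and $\eta_v=0$.

**Lemma 4.** *For $T>T_c$ and $0<\varepsilon\le1/2$, $g_n(\varepsilon)$ decays exponentially in $n$.*

*Proof. Step 1: covariances.* Let $F$ be an increasing function of finitely many spins. Let $\nabla_vF$ be its change when $\sigma_v$ goes from $-1$ to $+1$. We claim that
$$\sum_y\mathrm{Cov}(F,\sigma_y)\le C\sum_v\mu(\nabla_vF),\tag{2}$$
with $C$ independent of $F$. We use a dynamical representation of covariances, in the manner of Helffer and Sjöstrand [12].

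Let $P_r$ be the semigroup of the heat-bath dynamics. Martinelli and Olivieri [13] proved that, for attractive dynamics, (M) implies $\sup_\sigma|P_r\sigma_y|\le Ce^{-\gamma r}$. Let $\pi_v$ be the conditional probability of $\sigma_v=+1$ given the other spins. Differentiating $\mu(FP_r\sigma_y)$ in $r$ gives
$$\mathrm{Cov}(F,\sigma_y)=\int_0^\infty\sum_v\mu\big[\pi_v(1-\pi_v)\,\nabla_vF\,\nabla_vP_r\sigma_y\big]\,dr .$$

All factors are nonnegative. In $\sum_y\nabla_vP_r\sigma_y$, the sites within graph distance $45r$ of $v$ contribute at most $C(1+r)^2e^{-\gamma r}$. To influence a more distant site, a path of $m>45r$ sites must be updated in order before time $r$. Those sites therefore contribute at most $2\sum_{m>45r}(6r)^m/m!\le Ce^{-r}$. Both bounds are integrable in $r$, which proves (2).

*Step 2: a differential inequality.* Let $f$ be the indicator of the connection defining $g_n$, and let $I$ be the expected number of pivotal sites.

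We apply the decision-tree inequality of Duminil-Copin, Raoufi and Tassion [11, Theorem 1.1]. For an increasing Boolean function under a monotonic measure, it bounds the variance by the sum, over coordinates, of the probability of being examined times the covariance with the function. Here the coordinates are $\sigma_v$ and $1-\eta_v$ for $v\in\Lambda_n$. Their law is monotonic by the FKG property.

Choose $k$ uniformly in $\{1,\dots,n\}$, and determine $f$ by exploring the clusters that meet $\partial\Lambda_k$. A site is examined only if it lies on $\partial\Lambda_k$ or has a neighbor joined to $\partial\Lambda_k$. This has probability at most $CS_n/n$, where $S_n=\sum_{j=0}^{n-1}g_j$. Thus
$$g_n(1-g_n)\le\frac{CS_n}{n}\sum_{v\in\Lambda_n}\big[\mathrm{Cov}(f,\sigma_v)+\mathrm{Cov}(f,1-\eta_v)\big].$$

The second covariances sum to at most $I$. The first ones sum to at most $CI$, by (2) applied to $F=E[f\mid\sigma]$.

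By Russo's formula, $-g_n'$ is the expected number of pivotal sites with $\sigma_v=+1$. Since $\pi_v\ge c$, this is at least $cI$. Using $g_n\le1/2$, we obtain
$$-g_n'(\varepsilon)\ge c\,\frac{n}{S_n}\,g_n(\varepsilon),\qquad0\le\varepsilon\le\tfrac12 .$$

By [11, Lemma 3.1], such an inequality implies that there is a threshold $\varepsilon_1\in[0,1/2]$ with exponential decay for $\varepsilon>\varepsilon_1$ and $\lim_ng_n(\varepsilon)>0$ for $\varepsilon<\varepsilon_1$. But $g_n(\varepsilon)\le g_n(0)\to0$ by [7]. Hence $\varepsilon_1=0$. ∎

We now compare deposition with independent removal, by the method of Aizenman and Grimmett [14].

**Lemma 5.** *On the triangular lattice with $T>T_c$, there is $\varepsilon_0\in(0,1/2]$ such that $q_n(1)\le2g_n(\varepsilon_0)$ for all $n$.*

*Proof.* Let $B_r(v)$ be the ball of graph radius $r$. Let $Q_v$ be the event that some AB bond at $v$ has an earlier time than every bond touching it. On $Q_v$ the site $v$ ends up covered. The event depends only on the spins in $B_1(v)$ and on the times of bonds with an end in $B_1(v)$. If $\sigma_v=+1$, changing other spins to $-1$ cannot destroy it.

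Introduce further independent variables $\zeta_v$, equal to $1$ with probability $s$ and to $0$ otherwise. Call $v$ *open* if

- $\sigma_v=+1$ and $\eta_v=0$, and
- either $\zeta_v=0$ or $Q_v$ fails.

Let $f_n(\varepsilon,s)$ be the probability of an open path from $0$ to $\partial\Lambda_n$. It is nonincreasing in both arguments. By (1) and spin-flip symmetry, $q_n(1)\le2f_n(0,1/2)$. Also $f_n(\varepsilon,s)\le g_n(\varepsilon)$.

Let $A_v$ be the event that $\sigma_v=+1$ and $v$ is pivotal, the open or closed status of all other sites being kept fixed. For $\varepsilon\le1/2$, Russo's formula gives
$$|\partial_\varepsilon f_n|\le\sum_vP(A_v),\qquad|\partial_sf_n|\ge\tfrac12\sum_vP(A_v\cap Q_v).\tag{3}$$

We claim that $P(A_v\cap Q_v)\ge cP(A_v)$, uniformly for $\varepsilon\le1/2$ and $1/4\le s\le1/2$. On $A_v$, declare $v$ open and choose a shortest open path $\Gamma$ from $0$ to $\partial\Lambda_n$. It passes through $v$ and has no chords, so $v$ has a neighbor $w\notin\Gamma$.

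Now resample the following variables from their conditional laws: the spins in $B_3(v)$, the times of bonds with an end in $B_1(v)$, and the variables $\zeta$ in $B_4(v)$. This preserves the overall law. With probability at least $c$, the outcome is as follows:

- the spins in $B_3(v)$ are $+1$ on $\Gamma$ and $-1$ off $\Gamma$;
- the bond $vw$ has the earliest of the resampled times;
- $\zeta=0$ on $\Gamma\cap B_4(v)$, and $\zeta$ is unchanged elsewhere.

Then $Q_v$ holds, and $\Gamma\setminus\{v\}$ is still open. No closed site other than $v$ has been opened. Indeed, the sites of $B_3(v)\setminus\Gamma$ are now closed. For a site outside $B_3(v)$, the relevant times are unchanged, and neighboring spins have changed only from $+1$ to $-1$. So $v$ is still pivotal, which proves the claim.

By (3), $|\partial_\varepsilon f_n|\le C|\partial_sf_n|$ in this range of parameters. Take $\varepsilon_0=\min\{1/2,1/(4C)\}$. Then $f_n$ is nondecreasing along the segment from $(0,1/2)$ to $(\varepsilon_0,1/4)$, so
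$$q_n(1)\le2f_n(0,1/2)\le2f_n(\varepsilon_0,1/4)\le2g_n(\varepsilon_0).\qquad∎$$

Lemmas 3–5 prove the first half of Theorem 1(a).

**Low temperatures.** We show that the ends of the AB bonds do not percolate. This excludes percolation for every deposition protocol.

The stated temperature ranges correspond to $x<0.2636$ on the square lattice and $x\le1/3$ on the triangular lattice. The dual lattices have degrees $4$ and $3$. Since $3x<1$ and $2x<1$ respectively, Lemma 1 excludes infinite walls. The walls therefore split into edge-disjoint self-avoiding polygons.

Say that a polygon *touches* the ends of the bonds it crosses. Call two polygons *linked* if they touch sites that coincide or are in contact. An infinite cluster through the origin gives an infinite chain of edge-disjoint polygons, each linked to the next, with the first touching the origin.

Let $c_n$ be the number of polygons of length $n$ up to translation. Suppose that at most $\phi(n)\phi(n')$ translates of a polygon of length $n'$ are linked to a given polygon of length $n$, where $\phi$ grows quadratically. At most $C\phi(n)$ translates of a polygon touch the origin. By Lemma 1, a chain of $k$ polygons then exists with probability at most $C\lambda^k$, where
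$$\lambda=\sum_nc_n\,\phi(n)^2x^n .$$
It suffices to show that $\lambda<1$. We take the small values of $c_n$ from [15].

*Square lattice, with or without diagonal contacts.* The sites enclosed by a polygon of length $n$ fit in an $i\times j$ rectangle with $i+j\le n/2$. The rectangles of linked polygons are within sup-distance $3$. The number of linked translates is therefore at most
$$(i+i'+5)(j+j'+5)\le\frac{(n+n'+20)^2}{16}\le\phi(n)\phi(n'),\qquad\phi(n)=\frac{(n+10)^2}{28},$$
where the last step uses $n,n'\ge4$.

For $n=4,6,\dots,16$ we have $c_n=1,2,7,28,124,588,2938$. These terms contribute less than $0.332$ to $\lambda$. For even $n\ge18$, counting non-reversing walks gives $c_n\le2\cdot3^{n-2}/n$. The resulting bound on the term $n=18$ is less than $0.142$, and successive bounds have ratio less than $0.742$. Hence
$$\lambda<0.332+0.142/0.258<0.89 .$$

*Triangular lattice.* Suppose that a polygon of length $n$ encloses two sites at graph distance $D$. The enclosed set is connected, so it meets at least $2D+3$ lattice lines in the three directions together. Each such line contains at least two crossed bonds. Thus $D\le(n-6)/4$.

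Mark one enclosed site in each polygon. The marks of linked polygons are within distance $R=(n+n')/4$, and $3\le R\le nn'/12$. There are at most $3R^2+3R+1\le37R^2/9$ such positions, so we may take $\phi(n)^2=37n^4/1296$.

The values $c_6,c_8,c_{10},c_{12}=1,0,3,2$ contribute less than $0.068$. For even $n\ge14$ we use $c_n\le3\cdot2^{n-2}/n$. The first bound is less than $0.202$, and the ratios are less than $0.664$. Hence
$$\lambda<0.068+0.202/0.336<0.67 .$$

This proves all the non-percolation statements in Theorem 1.

**Ordering alloys.** Let $K\le-3/2$ on the square lattice with NN contacts. After reversing one sublattice, Lemma 1 bounds by $x^{|F|}$ the probability that all bonds of $F$ join like atoms.

Every blocking $*$-path contains a chordless one with the same ends. Let $S$ be a chordless path with $n$ steps, of which $j$ are axial. It has $j$ internal bonds and $4(n+1)-2j$ outgoing bonds. If $S$ is vacant at $t=1$, all its internal bonds join like atoms.

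Write the bound of Lemma 2 as a product, over outgoing bonds, of $a+(1-a)\mathbf 1\{\text{like atoms}\}$. Expanding this product and averaging over the spins gives
$$P(S\text{ vacant})\le x^jb^{4(n+1)-2j},\qquad b=a+(1-a)x .$$
Since $x\le e^{-3}$, each axial step has weight $xb^2<0.031$ and each diagonal step has weight $b^4<0.382$.

Chordlessness restricts the steps as follows.

- After an axial step there are one axial and two diagonal continuations.
- After a diagonal step there are two axial continuations, one straight diagonal one, and two right-angle turns.
- Two successive right-angle turns cannot have the same sense.

Classify the last step as axial, diagonal without a right-angle turn, or diagonal with one. The transfer matrix is then bounded entrywise by
$$W=\begin{pmatrix}0.031&0.764&0\\0.062&0.382&0.764\\0.062&0.382&0.382\end{pmatrix}.$$
The vector $V=(0.82,\,1,\,0.72)^{\mathsf T}$ satisfies $WV\le0.99\,V$. Hence $q_n(1)\le C(0.99)^n$, and Lemma 3(i) completes the proof of Theorem 1. ∎

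### Summary of the Results

| Substrate | Contacts | No percolation | Percolation |
|---|---|---|---|
| triangular | NN | $T\le T_c/2$ | $T>T_c$, before jamming |
| square | NN and diagonal | $T\le3/2$ | $T>T_c$, before jamming |
| square | NN | $J/T\ge2/3$ | $J/T\le-3/2$ |
| square, grains $\ell\ge3$ (Section IV) | NN | $T\le T_c$ | $T>T_c$, before jamming |

In the first three rows the behavior must change in the remaining interval, although we do not prove that it changes only once.

The second row bears directly on [2]. In the range $T_c<T<2.80$, where those simulations found no percolation, the same deposits already contain an infinite network if diagonal contacts are allowed. The displacement of $T^*$ above $T_c$ is therefore due to the places where dimers meet only across a diagonal.

## IV. Thermal percolation.

We now keep the square lattice, the AB rule and NN contacts, and let each Ising spin fix the species of an $\ell\times\ell$ grain of sites. The case $\ell=1$ is the model of [2]. Patchwise substrates are a traditional description of heterogeneous adsorbents [16].

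For corners $z\ne z'$ of the grain lattice, let $g(z,z')$ be the probability that one jammed cluster meets both of the four-site plaquettes centered at $z$ and $z'$. Write $g(n)$ when the corners are $n$ grains apart along an axis. Define the connectivity length by
$$\frac\ell\xi=-\limsup_{n\to\infty}\frac1n\ln g(n).$$
Let $G_1$ and $G_2$ be the nearest-neighbor and diagonal Ising correlations, which are known exactly [17].

**Theorem 2.** *Let $\ell\ge3$.*

*(a) Almost surely, every jammed state has coverage*
$$\theta_J=\frac1{\ell^2}\Big[2(\ell-1)(1-G_1)+(1-G_2)-\tfrac12\big(1-2G_1^2+G_2^2\big)\Big].\tag{4}$$

*(b) Almost surely, no jammed state percolates for $T\le T_c$, and every jammed state percolates for $T>T_c$. In the latter case RSA has $\theta_P<\theta_J$. Thus the transition along the jamming line lies at*
$$T^*=T_c,\qquad\theta^*=\frac1{\ell^2}\Big[(\ell-1)(2-\sqrt2)+1-\frac2\pi-\frac2{\pi^2}\Big].$$

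*(c) For $T<T_c$,*
$$\xi=\frac{\ell}{4K+2\ln\tanh K},\tag{5}$$
*so that $\xi\sim\ell/[8(K-K_c)]$ as $T\uparrow T_c$. At $T=T_c$, $g(z,z')\le C|z-z'|^{-1/2}$.*

The proof reduces the deposit to the walls of the grain configuration. The Ising results used after this reduction are known.

*Proof.* Each edge of the grain lattice is crossed by a ladder of $\ell$ parallel bonds. Its two extreme rungs belong to the plaquettes at its ends. Its $\ell-2\ge1$ inner rungs touch no other bond between grains. So, in a jammed state, the inner rungs of every wall edge all carry dimers.

The plaquettes are filled independently of one another, in one of four ways.

- If no wall passes, the plaquette is empty.
- If a wall passes straight through, it holds two dimers.
- If four wall edges meet, it holds two dimers.
- If a wall turns, it holds one dimer, which covers the site of the minority grain.

*(a)* In all four cases, the number of dimers equals
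$$\tfrac12\#\{\text{unlike sides}\}+\tfrac12\#\{\text{unlike diagonals}\}-\tfrac14(1-\sigma_1\sigma_2\sigma_3\sigma_4).$$
The four grain spins lie on one face of a planar graph. Their correlation is therefore a Pfaffian of pair correlations [18], namely $2G_1^2-G_2^2$.

There is one plaquette per grain, and the inner rungs add $(\ell-2)(1-G_1)$ dimers per grain on average. Summing and multiplying by $2/\ell^2$ gives (4), by ergodicity. At $T_c$ we have $G_1=1/\sqrt2$ and $G_2=2/\pi$, which gives $\theta^*$.

*(b)* In each plaquette the covered sites are NN-connected. They also touch the inner rungs of every wall edge ending there. Hence the dimers along one connected wall form one cluster.

Conversely, two adjacent covered sites either share a plaquette, or lie on one ladder with at least one of them on an inner rung. In both cases they belong to the same connected wall. Jammed clusters thus correspond one-to-one to connected walls, and $g(z,z')$ is the probability that a wall joins $z$ to $z'$.

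Garet, Marchand and Marcovici [8] proved that the walls do not percolate for $T\le T_c$. This gives the first claim.

For $T>T_c$, consider two $*$-adjacent vacant sites in different grains. If one of them is on an inner rung, that grain edge is not a wall. Otherwise they share a plaquette. By the list above, either all four grains there agree, or the two sites lie in adjacent grains of the same species.

A blocking $*$-path therefore yields an NN path of equal grain spins. By Higuchi's theorem [6], $q_n(1)$ decays exponentially, for any choice of jammed state. Facts (L) and (M) hold for this substrate, so Lemma 3 gives the remaining claims.

*(c)* By Kramers–Wannier duality, the walls are the high-temperature graphs of the Ising model at the coupling $K^*$ defined by $\tanh K^*=e^{-2K}$. They are distributed as the odd edges of a sourceless random current.

Adding an independent sourceless current can only create connections. By the switching lemma [19], the sum of the two currents joins $z$ to $z'$ with probability $\langle\sigma_z\sigma_{z'}\rangle_{K^*}^2$. Passing from finite boxes to infinite volume gives
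$$g(z,z')\le\langle\sigma_z\sigma_{z'}\rangle^2_{K^*}.\tag{6}$$

At $T_c$ the spin correlation decays as $|z-z'|^{-1/4}$ [17], which proves the last statement.

For $T<T_c$, put $\tau=2K+\ln\tanh K$. Along an axis, the correlation at $K^*$ decays at exponential rate $\tau$, and the truncated correlation in $\mu^+$ decays at rate $2\tau$ [17]. The first fact and (6) give $\ell/\xi\ge2\tau$.

For the reverse inequality, work in $\mu^+$. Let $m$ be the magnetization and let $y=(n,0)$. Then
$$\mathrm{Cov}(\sigma_0,\sigma_y)=2E\big[\mathbf 1\{\sigma_0=-1\}(m-\sigma_y)\big].$$
Condition on the NN cluster of minus spins containing $0$. Its boundary is plus. If the cluster does not contain $y$, the FKG inequality makes the conditional mean of $\sigma_y$ at least $m$. The covariance is therefore at most $4$ times the probability that the cluster contains $y$.

The cluster is finite, and its outer boundary is a connected wall. If the cluster contains $y$, this wall crosses the axis to the left of $0$ and to the right of $y$. For each $k>n$ there are $k-n$ possible pairs of crossings at separation $k$. Hence
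$$\mathrm{Cov}(\sigma_0,\sigma_y)\le4\sum_{k>n}(k-n)\,g(k).$$
If $\ell/\xi$ exceeded $2\tau$, the right side would decay faster than the left. Thus $\ell/\xi=2\tau$, which is (5). The asymptotic form follows from $d\tau/dK=4$ at $K_c$. ∎

Equation (5) gives the thermal exponent $\nu_T=1$ on the non-percolating side. Standard percolation has $\nu=4/3$.

The geometry at the threshold is also different. Let $S_L$ be the largest mass of one cluster inside a window of side $L$. Summing the critical bound on $g$ over pairs of corners gives $E[S_L^2]\le CL^{7/2}$. The fractal dimension is therefore at most $7/4$, below the standard value $91/48$. The known dimension of critical Ising interfaces suggests that its exact value is $11/8$, which we do not prove here.

## V. Conclusions.

We have proved that the annealing of an Ising alloy can switch a jammed layer of dimers between a percolating and a non-percolating phase. On the triangular lattice, and on the square lattice with diagonal contacts, percolation precedes jamming throughout the disordered phase of the alloy.

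On patchwise square alloys, the jamming line, the threshold and the connectivity length below it are all exact. The threshold coincides with the ordering transition and has non-standard exponents. The possibility raised in [2], that the meeting point of jamming and percolation forms a universality class of its own, is thus realized for every grain size $\ell\ge3$.

Two problems remain open. One is to prove percolation at high temperature for $\ell=1$, $J>0$ and NN contacts on the square lattice. The other is to decide whether the thresholds in Theorem 1(a) and (b) equal $T_c$.
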